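\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{center}
{\Large\bf LHC Signals for Warped Charged Gauge Bosons\\[3pt] with Arbitrary Mixing and Widths}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Warped models with custodial symmetry contain two nearly degenerate charged Kaluza-Klein gauge bosons. They mix strongly and their widths exceed their splitting. Their signals at the Large Hadron Collider (LHC) have been computed with mass eigenstates, while the experimental limits assume one isolated triplet. We resum the mixing together with the widths. We show that the effect of the $SU(2)_R$ sector is bounded in terms of $\ve=24\pi v^2/M^2=(2.14~{\rm TeV}/M)^2$, whatever its couplings, masses, number of states and decay modes. The $WZ+Wh$ line shape stays within a factor $1+\ve^2$ of that of an isolated triplet. The integrated rate is at least a fraction $2/(1+\sqrt{1+\ve^2})$ of the triplet rate, which is $94\%$ at 3~TeV. We also bound the $WZ$, $Wh$ and $t\bar b$ rates separately, and show that all of these bounds are optimal. For two states we find the rates in closed form. In the benchmark favored by flavor data, the $WZ$ signal is $1.3$ to $1.7$ times its mass-eigenstate value. Rescaling published narrow-resonance searches then gives a present limit of about $3.9$~TeV from $WZ$ alone and a high-luminosity exclusion reach of about $4.9$~TeV, compared with the $3$~TeV sensitivity found originally.

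\section{Introduction}

A warped extra dimension \cite{RS} with the Standard Model (SM) fields in the bulk addresses the hierarchies of scales and of fermion masses together. Precision tests favor a bulk $SU(2)_L\times SU(2)_R$ symmetry \cite{ADMS}, so that each Kaluza-Klein (KK) level has two charged gauge bosons. Agashe, Gopalakrishna, Han, Huang and Soni \cite{AGHHS} computed their $t\bar b$, $WZ$ and $Wh$ signals for two embeddings of the top quark. They found sensitivity to masses of 2~TeV with 100~fb$^{-1}$ and 3~TeV with 300~fb$^{-1}$. Searches have since gone further. A strongly coupled heavy vector triplet (HVT) \cite{HVT} is now excluded below 4.4~TeV by ATLAS \cite{ATLAScomb} and below 4.8~TeV by CMS \cite{CMScomb}.

However, those limits assume that the triplet is isolated. In the warped model the triplet $W_L$ has a partner $W_R$ which is only 2\% lighter, and electroweak symmetry breaking (EWSB) mixes the two with $\sin2\theta\simeq0.8$ at 3~TeV. The partner can decay mostly to exotic fermions. If each mass eigenstate is given its own Breit-Wigner propagator, such decays can remove an arbitrarily large part of the diboson signal. That prescription is unreliable for overlapping states, where off-diagonal widths can raise or lower the rates substantially \cite{CDD}. It is therefore unclear how much signal the model guarantees.

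We answer this question here. The starting point is that the mixing and the decay to longitudinal bosons come from the same Higgs covariant derivative. Their ratio is $24\pi v^2/M^2$ and contains no coupling constant. From this we obtain the following results.
\begin{itemize}
\item Optimal upper and lower bounds on the diboson line shape, valid for any number of KK levels and any warp factor: Eq.~(\ref{shape}).
\item Optimal lower bounds on the integrated $WZ+Wh$, $WZ$, $Wh$ and $t\bar b$ rates, valid for an arbitrary $SU(2)_R$ sector: Eqs.~(\ref{sum})--(\ref{tb}).
\item Closed-form rates for the two states of Ref.~\cite{AGHHS}. The diboson rate exceeds its mass-eigenstate value whenever $W_R$ is the broader state, as it is in both benchmarks: Eq.~(\ref{exact}).
\end{itemize}
Our improvement is in the signal prediction and in its generality. We perform no simulation, and we do not improve the experimental sensitivity to a given cross-section. The mass limits that we quote are rescalings of published searches, which the bounds allow us to apply to this model.

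The paper is organized as follows. Sec.~\ref{review} reviews the couplings and states our approximations, and Sec.~\ref{decay} discusses the decays. Sec.~\ref{signal} presents the bounds, the benchmark rates and the mass reach. We compare with earlier studies in Sec.~\ref{compare} and conclude in Sec.~\ref{conclude}. Two appendices contain the derivations.

\section{Review of the Charged Gauge Boson Sector}
\label{review}

\subsection{Couplings}

Let $\vec L_\mu=\sum_n c_{Ln}\vec W_{Ln\,\mu}$ and $\vec R_\mu=\sum_n c_{Rn}\vec W_{Rn\,\mu}$ be the gauge fields felt by a Higgs bidoublet on the TeV brane. The real vectors $c_L$ and $c_R$ list the couplings of the modes to the Higgs, zero modes included. We keep any finite number of modes, and no bound below depends on that number. With $v=246$~GeV, the Higgs kinetic term contains
\begin{equation}
\frac{v^2}{8}(\vec L-\vec R)^2
+\frac12(\vec L+\vec R)_\mu\cdot(\vec\pi\times\partial^\mu\vec\pi)
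+\frac12(\vec L-\vec R)_\mu\cdot(\vec\pi\,\partial^\mu h-h\,\partial^\mu\vec\pi).
\label{lag}
\end{equation}
By the equivalence theorem \cite{ET}, the Goldstone bosons $\vec\pi$ stand for the longitudinal $W$ and $Z$. Thus $L+R$ decays to $WZ$ and $L-R$ decays to $Wh$.

For numerical examples we use the first-level couplings of Ref.~\cite{AGHHS}. With $g=0.65$ and $\xi=\sqrt{k\pi r_c}=5.83$, both states couple to the Higgs with strength $g_H=g\xi=3.79$. Light left-handed fermions couple only to $W_L$, with $|g_F|=1.13\,g/\xi=0.126$. The mass ratio is $M_R/M_L=0.981$. In case (i) the doublet $(t,b)_L$ is peaked at the TeV brane. In case (ii), which flavor data prefer, it is $t_R$ that is peaked there.

\subsection{Propagators}
\label{approx}

At squared invariant mass $s$, the transverse inverse propagator is
\begin{equation}
\mathcal K(s)=\begin{pmatrix}K_L(s)&-\frac{v^2}{4}c_Lc_R^T\\[3pt]-\frac{v^2}{4}c_Rc_L^T&K_R(s)\end{pmatrix}.
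\label{K}
\end{equation}
Each diagonal block includes the KK masses, the term $\frac{v^2}{4}cc^T$ from Eq.~(\ref{lag}), and the self-energies from all decay channels. Our sign convention is that a single state has $K=M^2-s-iM\Gamma$. The self-energies are evaluated at $v=0$, where $SU(2)_L$ forbids any entry between the two blocks.

We use tree-level vertices with the resummed propagator $\mathcal K^{-1}$, and keep EWSB only in the gauge boson mass matrix. If $\delta=v^2g_H^2/4$ denotes the off-diagonal entry, this retains all orders in $\delta/(M\Gamma)$ and in the mixing angle. It omits corrections of relative order $m_h^2/s$ and $\delta/M^2$; the latter is $1.4\%$ at 4~TeV. It also omits loop corrections to the vertices and to $\delta$. All statements below, including those of optimality, are made within this approximation.

\section{$W'$ decays}
\label{decay}

A vector coupled with unit charge to a massless complex scalar has an absorptive self-energy $s/48\pi$. By Eq.~(\ref{lag}), the two diboson channels therefore contribute
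\[
\frac{s}{192\pi}\left(|L+R|^2+|L-R|^2\right)=\frac{s}{96\pi}\left(|L|^2+|R|^2\right).
\]
Every other open channel adds a positive semidefinite matrix. Writing $\im K=(K-K^\dagger)/2i$, each block obeys
\begin{equation}
-\im K\;\ge\;\frac{s}{96\pi}\,cc^T .
\label{unit}
\end{equation}

We define the dimensionless quantities
\begin{equation}
w=\frac{v^2}{4}c_L^TK_L^{-1}c_L,\qquad r=\frac{v^2}{4}c_R^TK_R^{-1}c_R,\qquad
\ve=\frac{24\pi v^2}{s}=\frac{(2.14~{\rm TeV})^2}{s}.
\end{equation}
For $u=K^{-1}c$, Eq.~(\ref{unit}) gives $\im(c^Tu)=-u^\dagger(\im K)u\ge(s/96\pi)|c^Tu|^2$. Hence both $w$ and $r$ lie in the disc
\begin{equation}
\cD=\{\zeta:\ |\zeta|^2\le\ve\im\zeta\},
\label{disc}
\end{equation}
which has center $i\ve/2$ and radius $\ve/2$. In particular $|w|,|r|\le\ve$. Raising the coupling of a state increases its mixing, but increases its diboson width in the same proportion.

Table~\ref{widths} lists the widths of the unmixed benchmark states. The diboson width is $\Gamma_H=g_H^2M/96\pi$. A chiral quark vertex $g_f/\sqrt2$, with one fermion of mass $\mu M$ and the other massless, contributes $g_f^2M(1-\mu^2)^2(1+\mu^2/2)/16\pi$. The vertices and exotic masses are those of App.~B of Ref.~\cite{AGHHS}:
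\begin{itemize}
\item[] Case (i): $W_L\to t\bar b$ has $g_f=3.9g$. The $W_R$ has two exotic channels with $g_f=4.6g$, $\mu=0.6$.
\item[] Case (ii): $W_L\to t\bar b$ has $g_f=g$. The $W_R$ has two exotic channels with $g_f=4.6g/\sqrt2$, $\mu=0.6$, and two with $g_f=2.3g$, $\mu=0.9$.
\end{itemize}
Light fermions add $0.001M$ to $\Gamma_L$.

\begin{table}[ht]
\centering
\caption{Widths before mixing. $B_0=\Gamma_H/\Gamma_L$ is the diboson branching fraction of the isolated triplet.\label{widths}}
\medskip
\begin{tabular}{|c|c|c|c|c|}\hline
&$\Gamma_H/M$&$\Gamma_L/M$&$\Gamma_R/M$&$B_0$\\\hline\hline
Case (i)&0.0476&0.176&0.220&0.27\\\hline
Case (ii)&0.0476&0.057&0.138&0.835\\\hline
\end{tabular}
\end{table}

\section{Charged Gauge Boson Signals at the LHC}
\label{signal}

A left-handed quark pair acts as a source $(j_L,0)$, and produces the fields $(u_L,u_R)=\mathcal K^{-1}(j_L,0)$. Set $a_L=c_L^Tu_L$ and $a_R=c_R^Tu_R$. The longitudinal cross-sections are
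\begin{equation}
\hat\sigma_{WZ}\propto|a_L+a_R|^2,\qquad \hat\sigma_{Wh}\propto|a_L-a_R|^2,
\end{equation}
with a common prefactor and a common angular distribution.

We compare these with the \emph{isolated triplet}, meaning the same model with the $R$ fields deleted. Its amplitude in either channel is $a_0=c_L^TK_L^{-1}j_L$. Multiplying the two rows of Eq.~(\ref{K}) by $c_L^TK_L^{-1}$ and $c_R^TK_R^{-1}$ gives
\begin{equation}
a_L-w\,a_R=a_0,\qquad a_R=r\,a_L .
\label{eom}
\end{equation}

The first of these equations also holds in the neutral sector. There the $R$ block contains all the $SU(2)_L$ singlet vectors, and the two final states are $WW$ and $Zh$. The second equation then fails, because quarks couple directly to the hypercharge modes.

\subsection{Diboson line shape}

At every invariant mass,
\begin{equation}
\boxed{\ \frac{1}{1+\ve^2}\;\le\;\frac{\hat\sigma_{WZ}+\hat\sigma_{Wh}}{(\hat\sigma_{WZ}+\hat\sigma_{Wh})_{\rm triplet}}\;\le\;1+\ve^2\ }
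\label{shape}
\end{equation}
and neither constant can be improved (App.~\ref{A1}). The lower bound also holds for $WW+Zh$.

No narrow-width approximation is made here, and the interference with the SM longitudinal amplitude is included on both sides. Since the comparison is at fixed $s$, it survives convolution with any parton distributions. At $\sqrt s=4$~TeV the factor $1+\ve^2$ is $1.08$, even if the mixing is maximal.

\subsection{Integrated $WZ$, $Wh$ and $t\bar b$ rates}
\label{integrated}

A resonance search is mainly sensitive to the area under the peak. For this quantity causality gives a stronger result, since the amplitudes cannot take their least favorable values at all energies at once.

We now make the usual resonance approximation. We keep one triplet level, with mass $M$, width $\Gamma_L$ and diboson branching fraction $B_0$. We drop the zero modes, and evaluate the self-energies, the parton luminosity and $\ve$ at $s=M^2$. The $R$ block may still contain any number of states, with any masses, couplings and decays.

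Let $Y_X$ be the integrated rate for the final state $X$, divided by the same rate for the isolated triplet. We show in App.~\ref{A2} that
\begin{align}
Y_{WZ+Wh}&\ \ge\ \frac{2}{1+\sqrt{1+\ve^2B_0^2}},\label{sum}\\
Y_{WZ},\ Y_{Wh}&\ \ge\ \frac{2}{2+\ve^2(1+B_0)+\ve\sqrt{4+\ve^2(1+B_0)^2}},\label{single}\\
Y_{t\bar b}&\ \ge\ \frac{1}{1+\ve^2B_0}.\label{tb}
\end{align}
Equation~(\ref{single}) assumes $\ve B_0\le2$, which always holds for $M>1.52$~TeV. Equation~(\ref{sum}) also holds for $WW+Zh$.

Each bound is optimal for given $\ve$ and $B_0$, and is approached by a single $R$ state much broader than the triplet. Each is weakest at $B_0=1$, which gives the parameter-free numbers in Table~\ref{floors}.

\begin{table}[ht]
\centering
\caption{Fraction of the isolated-triplet signal that survives for every $SU(2)_R$ sector, rounded down.\label{floors}}
\medskip
\begin{tabular}{|c|c|c|c|c|}\hline
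$M$ (TeV)&$\ve$&$WZ+Wh$&$WZ$ or $Wh$ alone&$t\bar b$\\\hline\hline
2&1.141&0.79&0.24&0.43\\\hline
3&0.507&0.94&0.54&0.79\\\hline
4&0.285&0.98&0.72&0.92\\\hline
5&0.183&0.99&0.82&0.96\\\hline
\end{tabular}
\end{table}

Mixing can move events between $WZ$ and $Wh$ at order $\ve$, but it can remove them only at order $\ve^2$. Combining the two channels therefore makes a search much less model dependent.

\subsection{The two warped states}
\label{two}

We next specialize to one $W_L$ and one $W_R$ with equal Higgs couplings, and define
\[
\gamma_i=M\Gamma_i,\qquad \Sigma=\gamma_L+\gamma_R,\qquad \Delta=\gamma_R-\gamma_L,\qquad D=M_L^2-M_R^2 .
\]
We write each rate as the production cross-section of the isolated triplet times an effective branching fraction $B$.

Ref.~\cite{AGHHS} diagonalizes the mass matrix and adds the two eigenstates coherently, with no mention of off-diagonal widths. We call this procedure, with one Breit-Wigner propagator per eigenstate, the \emph{diagonal prescription}. As shown in App.~\ref{B}, it gives
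\begin{equation}
B^{\rm diag}_{WZ+Wh}=\gamma_HF(\theta),\qquad
F(\theta)=\frac{2(\Sigma+\Delta\cos^22\theta)}{\Sigma^2-\Delta^2\cos^22\theta},\qquad
\tan2\theta=\frac{2\delta}{D}.
\label{diag}
\end{equation}
The full propagator gives the same function of a smaller angle:
\begin{equation}
\boxed{\ B_{WZ+Wh}=\gamma_HF(\theta_{\rm eff}),\qquad \tan2\theta_{\rm eff}=\frac{2\delta}{\sqrt{D^2+\Sigma^2}}\ }
\label{exact}
\end{equation}
In physical terms, the $W_L$ decays before it has time to oscillate into $W_R$.

The derivative of $F$ with respect to $\cos^22\theta$ is $2\Delta\Sigma(\Sigma+\Delta)/(\Sigma^2-\Delta^2\cos^22\theta)^2$. The true rate is therefore larger than the diagonal one whenever $\Gamma_R>\Gamma_L$. The ratio can be arbitrarily large. At $D=0$ the diagonal result is $2\gamma_H/\Sigma$, which vanishes relative to $B_0$ as $\Gamma_R/\Gamma_L$ grows, whereas the true rate obeys Eq.~(\ref{sum}).

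Table~\ref{rates} shows case (ii). The diagonal prescription falls below the general lower bound at every mass listed. The $WZ$ channel gains the most, by a factor of $1.3$ to $1.7$. In case (i) the two widths are similar, and the gain in the sum is $10\%$ at 2~TeV and $4\%$ at 4~TeV.\footnote{The entries marked ``diagonal'' are our analytic evaluation, not the Monte Carlo output of Ref.~\cite{AGHHS}. At 3~TeV, the semileptonic $WZ$ and $Wh$ entries in Tables 5 and 6 of that work differ by more than the diagonal prescription explains. We have not traced this difference, and do not use those tables for normalization.}

\begin{table}[ht]
\centering
\caption{Mixing angles and effective branching fractions in case (ii), for $\delta=0.217$~TeV$^2$ and $D=0.0376M^2$.\label{rates}}
\medskip
\begin{tabular}{|l|c|c|c|c|}\hline
$M$ (TeV)&2&3&4&5\\\hline\hline
$\sin2\theta$&0.94&0.79&0.59&0.42\\\hline
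$\sin2\theta_{\rm eff}$&0.48&0.24&0.14&0.09\\\hline\hline
$WZ+Wh$, diagonal&0.52&0.60&0.70&0.76\\\hline
$WZ+Wh$, lower bound (\ref{sum})&0.70&0.80&0.82&0.83\\\hline
$WZ+Wh$, full&0.74&0.81&0.83&0.83\\\hline\hline
$WZ$, diagonal&0.207&0.231&0.275&0.317\\\hline
$WZ$, full&0.340&0.388&0.403&0.409\\\hline
\end{tabular}
\end{table}

\subsection{Mass reach}
\label{reach}

We can now use searches that were interpreted for an isolated triplet. Unlike the preceding results, this step involves estimates.

At fixed mass, the $WZ$ rate is proportional to $g_F^2B_{WZ}$. HVT model A has $|g_F|=0.55$ and $|g_H|=0.56$ \cite{CMScomb}, so that
\[
g_F^2B_{WZ}=\frac{g_F^2g_H^2}{2g_H^2+48g_F^2}=6.3\times10^{-3}.
\]
For case (ii), Table~\ref{rates} gives $6.2$, $6.4$ and $6.5\times10^{-3}$ at 3, 4 and 5~TeV. The two signals agree to within $4\%$. The diagonal prescription would give only $70\%$ of the model A rate at 4~TeV.

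The model A results of ATLAS thus carry over. The semileptonic $WZ$ search with 139~fb$^{-1}$ excludes masses below 3.9~TeV at 95\% confidence level \cite{ATLASsemi}. The projection for $\ell\nu qq$ with 3000~fb$^{-1}$ gives an exclusion reach of 4.9~TeV and a $5\sigma$ reach of 3.3~TeV \cite{ATLASHL}.

To judge the uncertainties we use the cross-sections tabulated in Ref.~\cite{CMSxs}, which fall by a factor $3.0$ between 3.5 and 4~TeV. At a fixed cross-section limit, multiplying the signal by $f<1$ lowers the mass limit by about $0.45\,\ln(1/f)$~TeV. This has three consequences.
\begin{itemize}
\item The $SU(2)_R$ sector may be replaced by any other one. Near 4~TeV, Table~\ref{floors} shows that this costs at most about $0.15$~TeV in a $WZ$ search, and $0.01$~TeV in the sum of the two channels.
\item The width in case (ii) is $5.7\%$ of the mass, against $2.5\%$ in model A. We have not corrected for this. A $20\%$ loss of effective signal would cost $0.1$~TeV.
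\item The model B cross-section is $1.54$ times that of model A at 4~TeV \cite{CMSxs}, so case (ii) has about $0.68$ of the model B diboson rate. The CMS limit of 4.8~TeV then becomes 4.6~TeV. The observed ATLAS limits on models A and B differ by 0.4~TeV, which would suggest 4.4~TeV instead. We quote 4.5~TeV as a rough estimate, since CMS also weights the four diboson channels unequally.
\end{itemize}
The bounds and the closed-form rates hold in case (i) as well. Its width of $18\%$ is outside the range of these searches, however, and we claim no new mass limit for it.

\section{Comparison to Earlier Studies}
\label{compare}

The matrix propagator for overlapping resonances is well known \cite{Pilaftsis}. The closest earlier work is that of Cacciapaglia, Deandrea and De Curtis \cite{CDD}. They applied it to the neutral KK bosons of a Higgsless model, and found numerically that the integrated rates change by factors between $0.6$ and about $3$. It has also been used for universal extra dimensions \cite{Rizzo} and for a model with parity-doubled vectors \cite{CVM}. These studies evaluate particular models. To our knowledge, the coupling-independent bounds (\ref{shape})--(\ref{tb}) have not been given before.

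Composite Higgs and related models have a similar spectrum of left and right vectors. These were studied in Refs.~\cite{GL,LTW,ABIP}, and Ref.~\cite{GL} examines degenerate pairs case by case. The HVT framework \cite{HVT} and its recent extension to top partners \cite{Vignaroli} omit the charged right-handed state. Our bounds give the largest error that this omission can cause through mixing, whenever the Higgs couplings take the form of Eq.~(\ref{lag}).

Two of our tools come from other fields. The suppression of oscillations by damping, which underlies Eq.~(\ref{exact}), is a form of the quantum Zeno effect and is familiar from neutrino physics \cite{Stodolsky}. Bounding an integral by the value of an analytic function at one point is the method used for hadronic form factors \cite{Okubo}.

\section{Discussion and Conclusions}
\label{conclude}

The diboson signal of a warped $W'$ is protected against mixing with its $SU(2)_R$ partner. The size of the effect is limited by $24\pi v^2/M^2$, however large the mixing angle is. Above 3~TeV no $SU(2)_R$ sector can remove more than $6\%$ of the integrated $WZ+Wh$ signal, and above 4~TeV none can remove more than $2\%$. Table~\ref{summary} collects the resulting mass sensitivities.

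\begin{table}[ht]
\centering
\caption{Mass sensitivity in case (ii). The last three rows rescale published narrow-resonance results, with the caveats of Sec.~\ref{reach}.\label{summary}}
\medskip
\begin{tabular}{|l|c|c|}\hline
Analysis&${\cal L}$ (fb$^{-1}$)&$M$ (TeV)\\\hline\hline
Ref.~\cite{AGHHS}, projected sensitivity&300&3\\\hline
$WZ$, observed exclusion, from \cite{ATLASsemi}&139&$\simeq3.9$\\\hline
All dibosons, rough estimate, from \cite{CMScomb}&138&$\sim4.5$\\\hline
$WZ$, projected exclusion, from \cite{ATLASHL}&3000&$\simeq4.9$\\\hline
\end{tabular}
\end{table}

The bounds are relative to the isolated triplet. They do not protect against new decays of the triplet itself, such as decays to light top partners \cite{Vignaroli}, which lower $B_0$. We have also left aside precision constraints and searches for a degenerate KK gluon, which can be stronger than the limits above.

We have used the relation between mixing and decay that holds for a brane Higgs and for the couplings of Ref.~\cite{AGHHS}. More generally, one level of each tower has $\delta=\eta\,v^2c_Lc_R/4$ for some $\eta>0$. This multiplies $w$ and $r$ in Eq.~(\ref{eom}) by $\eta$, so that all the bounds hold with $\ve\to\eta\ve$.

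For example, take a bulk Higgs with density $2t\,dt$, where $t\in[0,1]$ is the rescaled conformal coordinate. At large $\xi$ both first KK profiles are $f\propto tJ_1(x_1t)$, with $x_1=2.405$. Then
\[
\eta=\frac{\langle f^2\rangle}{\langle f\rangle^2}=\frac{x_1^2}{12}\left(1+\frac{x_1^2}{4}\right)=1.18,
\]
and the largest possible loss at 4~TeV is still below $3\%$.

\appendix

\section{Derivation of the Bounds}

\subsection{Line shape}
\label{A1}

The ratio in Eq.~(\ref{shape}) is $(|a_L|^2+|a_R|^2)/|a_0|^2$. Applying the Cauchy-Schwarz inequality to the first of Eqs.~(\ref{eom}) gives
\[
|a_0|^2\le(1+|w|^2)(|a_L|^2+|a_R|^2).
\]
Since $|w|\le\ve$, this is the lower bound. The second of Eqs.~(\ref{eom}) was not used, so the result includes the neutral sector.

In the charged sector the ratio equals $(1+|r|^2)/|1-rw|^2$. From $|w-i\ve/2|\le\ve/2$ and $\ve\im r\ge|r|^2$ we have
\[
|1-rw|\ \ge\ \left|1-\tfrac{i}{2}\ve r\right|-\tfrac12\ve|r|
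\ \ge\ \sqrt{1+|r|^2+\tfrac14\ve^2|r|^2}-\tfrac12\ve|r| .
\]
Dividing by $\sqrt{1+|r|^2}$ gives
\[
\frac{|1-rw|}{\sqrt{1+|r|^2}}\ge\sqrt{1+\lambda^2}-\lambda,\qquad
\lambda=\frac{\ve|r|}{2\sqrt{1+|r|^2}}\le\frac{\ve^2}{2\sqrt{1+\ve^2}} .
\]
The right-hand side decreases with $\lambda$, and equals $1/\sqrt{1+\ve^2}$ at the largest allowed value. This is the upper bound.

A single state that decays only to dibosons has $w$ or $r$ equal to $i\ve$ on its mass shell. The lower bound is attained at $r=w=i\ve$. The upper bound is approached at $r=i\ve$, $w\to0$, that is, on the $R$ peak with the triplet far off shell.

\subsection{Integrated rates}
\label{A2}

Put $x=(s-M^2)/\gamma_L$ and $\beta=\ve B_0$. In the approximation of Sec.~\ref{integrated}, $w=-\beta/(x+i)$. We normalize $a_0=-1/(x+i)$, so that $\int|a_0|^2dx=\pi$. The first of Eqs.~(\ref{eom}) becomes
\begin{equation}
-(x+i)\,a_L(x)-\beta\,a_R(x)=1 .
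\label{line}
\end{equation}

For $\im s>0$ we have $-\im\mathcal K\ge\im s>0$, so $\mathcal K$ is invertible there. The amplitudes are therefore rational functions of $x$ which vanish at infinity and have no poles in the upper half-plane. Equation~(\ref{unit}) with frozen self-energies also holds in that half-plane, so $r\in\cD$ throughout it.

For any such function $f$, and any $z$ with $y=\im z>0$,
\begin{equation}
\int_{-\infty}^\infty|f(x)|^2dx\ \ge\ 4\pi y\,|f(z)|^2 .
\label{point}
\end{equation}
If $f$ has a real pole, the left-hand side is infinite. Otherwise we apply Cauchy-Schwarz to $f(z)=\frac{1}{2\pi i}\int f(x)\,dx/(x-z)$ and use $\int dx/|x-z|^2=\pi/y$.

\medskip\noindent\underline{$WZ+Wh$}:
Let $\kappa=\sqrt{1+\beta^2}$, and evaluate Eq.~(\ref{line}) at $x=i\kappa$. Since $(\kappa+1)^2+\beta^2=2\kappa(\kappa+1)$, Cauchy-Schwarz gives
\[
|a_L(i\kappa)|^2+|a_R(i\kappa)|^2\ge\frac{1}{2\kappa(\kappa+1)} .
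\]
Equation~(\ref{point}) then gives $\int(|a_L|^2+|a_R|^2)dx\ge2\pi/(1+\kappa)$, which is Eq.~(\ref{sum}). Only Eq.~(\ref{line}) and analyticity were used, so this again covers the neutral sector.

\medskip\noindent\underline{$t\bar b$}:
The $t_L\bar b_L$ pair couples only to the triplet, so its amplitude is proportional to $a_L=-1/(x+i+\beta r)$. Take $z=iy$ with $y=1+\ve\beta$. Then $|z+i+\beta r(z)|\le2y$, and Eq.~(\ref{point}) gives $\int|a_L|^2dx\ge\pi/y$. This is Eq.~(\ref{tb}).

\medskip\noindent\underline{$WZ$ or $Wh$}:
The amplitude is $f=-(1\pm r)/(x+i+\beta r)$. Define
\[
t=\min_{r\in\cD}\frac{|1\pm r|^2}{1+\beta\im r},\qquad q(r)=|1\pm r|^2-t(1+\beta\im r),
\]
and let $r_*$ be a minimizer. We have $0<t\le1$, because $\mp1\notin\cD$ and $0\in\cD$. The function $q$ is $|r|^2$ plus a real affine function, and its minimum over the convex set $\cD$ is $q(r_*)=0$. Hence $q(r)\ge|r-r_*|^2$ on $\cD$.

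Choose $z$ by $\bar z=-(i+\beta r_*)$, so that $y=1+\beta\im r_*\ge1$. For every $r$,
\[
|z+i+\beta r|^2=\beta^2|r-r_*|^2+4y(1+\beta\im r).
\]
It follows that, for $r\in\cD$ and $\beta\le2$,
\[
4y|1\pm r|^2-t\,|z+i+\beta r|^2=4y\,q(r)-t\beta^2|r-r_*|^2\ \ge\ 0 .
\]
Setting $r=r(z)$ gives $4y|f(z)|^2\ge t$. Equation~(\ref{point}) then yields $Y_{WZ},Y_{Wh}\ge t$.

It remains to compute $t$. The curve $q=0$ is a circle with center $\mp1+it\beta/2$ and squared radius $t+t^2\beta^2/4$. It touches $\cD$ from outside, so
\[
\sqrt{1+\tfrac14(\ve-t\beta)^2}=\tfrac12\ve+\sqrt{t+\tfrac14t^2\beta^2}.
\]
Squaring twice gives $(1+\ve\beta)t^2-(2+\ve\beta+\ve^2)t+1=0$. This polynomial is negative at $t=1$, so $t$ is its smaller root. That root is the right-hand side of Eq.~(\ref{single}).

\medskip\noindent\underline{Optimality}:
If $r$ is constant, the integrals are elementary:
\[
Y_{WZ+Wh}=\frac{1+|r|^2}{1+\beta\im r},\qquad
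Y_{WZ,\,Wh}=\frac{|1\pm r|^2}{1+\beta\im r},\qquad
Y_{t\bar b}=\frac{1}{1+\beta\im r}.
\]
These equal the three bounds at $r=i(\kappa-1)/\beta$, $r=r_*$ and $r=i\ve$, respectively. All three points lie in $\cD$.

A single $R$ state with diboson branching fraction $B_R$ has
\[
\frac1r=\frac{4(M_R^2-s)}{v^2c_R^2}-\frac{i}{\ve B_R}.
\]
By choosing $M_R$ and $B_R\le1$, with $c_R$ small, we can give $r$ any nonzero value in $\cD$ at $s=M^2$. Now let $c_L\to0$ at fixed $B_0$. Then $\gamma_L\to0$, and $r$ tends to that value at each fixed $x$. Since $\im r\ge0$ and $|r|\le\ve$, the integrands are bounded by a constant times $1/(1+x^2)$. The rates therefore converge to the constant-$r$ values.

\section{Rates for Two States}
\label{B}

Here $\mathcal K=H-s$, and the fields are $u=(H-s)^{-1}j$, with
\[
H=\begin{pmatrix}M_L^2-i\gamma_L&-\delta\\-\delta&M_R^2-i\gamma_R\end{pmatrix},\qquad j=\begin{pmatrix}1\\0\end{pmatrix}.
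\]
In terms of $X=\pi^{-1}\int uu^\dagger ds$, the effective branching fractions are
\[
B_{WZ,\,Wh}=\tfrac12\gamma_H\,(X_{LL}+X_{RR}\pm2\re X_{LR}).
\]

\medskip\noindent\underline{Full propagator}:
We have $Hu=j+su$, and $\int u\,ds=i\pi j$ for symmetric limits of integration. Hence $HX-XH^\dagger=-2i\,jj^\dagger$. The components of this equation are
\begin{gather*}
\gamma_LX_{LL}-\delta\im X_{LR}=1,\qquad \gamma_RX_{RR}+\delta\im X_{LR}=0,\\
(D-i\Sigma)X_{LR}=-\delta\,(X_{LL}-X_{RR}).
\end{gather*}
With $\tau=\delta^2\Sigma/(D^2+\Sigma^2)$, the solution is
\[
X_{LL}=\frac{\gamma_R+\tau}{N},\qquad X_{RR}=\frac{\tau}{N},\qquad
\re X_{LR}=-\frac{\delta D\gamma_R}{(D^2+\Sigma^2)N},
\]
where $N=\gamma_L\gamma_R+\tau\Sigma$. Substituting $\tau=\frac14\Sigma\tan^22\theta_{\rm eff}$ gives $X_{LL}+X_{RR}=F(\theta_{\rm eff})$, which is Eq.~(\ref{exact}).

\medskip\noindent\underline{Diagonal prescription}:
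The mass eigenvectors are $(\cos\theta,-\sin\theta)$ and $(\sin\theta,\cos\theta)$. Their widths are $\gamma_{1,2}=\frac12(\Sigma\mp\Delta\cos2\theta)$, and $M_1^2-M_2^2=\sqrt{D^2+4\delta^2}$. With $P_k=1/(M_k^2-s-i\gamma_k)$, the prescription sets
\[
u_L\pm u_R=\cos\theta\,(\cos\theta\mp\sin\theta)P_1+\sin\theta\,(\sin\theta\pm\cos\theta)P_2 .
\]
The required integrals are
\[
\frac1\pi\int|P_k|^2ds=\frac1{\gamma_k},\qquad
\frac1\pi\re\int P_1P_2^*\,ds=\frac{2\Sigma}{\Sigma^2+D^2+4\delta^2}.
\]
They give
\[
\frac{2B^{\rm diag}_{WZ,\,Wh}}{\gamma_H}=
\frac{\cos^2\theta\,(1\mp\sin2\theta)}{\gamma_1}+\frac{\sin^2\theta\,(1\pm\sin2\theta)}{\gamma_2}
\pm\frac{\Sigma\sin4\theta}{\Sigma^2+D^2+4\delta^2}.
\]
The sum of the two channels is $\gamma_H(\cos^2\theta/\gamma_1+\sin^2\theta/\gamma_2)=\gamma_HF(\theta)$, which is Eq.~(\ref{diag}). Table~\ref{rates} follows from these formulas and Table~\ref{widths}.

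\end{document}
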